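# An elementary proof of the bulk–boundary correspondence for two-dimensional stabilizer states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a translation-invariant Pauli stabilizer state on $\mathbb Z^2$, with qudits of any dimension. Ruba and Yang proved that its anyons form a finite group, isometric to the charge group of every straight boundary, and that the topological spin is nondegenerate and has a Lagrangian subgroup. We give a short, self-contained proof of all these statements. Its only inputs are Hilbert's basis theorem and duality for finite abelian groups. A periodic gapped boundary is written down directly, from a maximal isotropic subgroup of one finite group.

## 1. The theorem

**Conventions.** Fix $n\ge2$. All groups of operators and charges are $\mathbb Z_n$-modules, and a *functional* is a homomorphism to $\mathbb Z_n$.

Suppose a group of translations, $\mathbb Z$ or $\mathbb Z^2$ written multiplicatively, acts on $G$. A functional $\alpha$ on $G$ is *localized* if, for each $g\in G$, we have $\alpha(tg)=0$ for all but finitely many translations $t$. The localized functionals form a module $G^*$, with $(t\alpha)(g)=\alpha(t^{-1}g)$. This is the module $G^*$ of [1], where $\alpha$ is recorded as the polynomial-valued map $g\mapsto\sum_t\alpha(tg)\,t$. A subgroup $M$ is *$t$-invariant* if $tM=M$.

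For an alternating form, a subgroup $M$ is *isotropic* if $M\subset M^\perp$ and *Lagrangian* if $M=M^\perp$. For a quadratic form $q$, orthogonality and nondegeneracy refer to the bilinear form $q(e+e')-q(e)-q(e')$. A subgroup $T$ is then *Lagrangian* if $T=T^\perp$ and $q|_T=0$.

**The bulk.** Let $P$ be the group of finitely supported functions $\mathbb Z^2\to\mathbb Z_n^{2m}$. It is a module over $R=\mathbb Z_n[\mathbb Z^2]$. Let $\omega$ be the standard symplectic form on $\mathbb Z_n^{2m}$, summed over sites. The same sum defines $\omega$ for any two functions whose supports have finite intersection.

A *stabilizer state* is given by a Lagrangian $R$-submodule $L\subset P$. Its group of anyons is
$$Q=L^*/\{\omega(\cdot,p)|_L:p\in P\}.$$

Let $h\in L^*$. Suppose that $(1-t)h=\omega(\cdot,p)|_L$ for a translation $t\neq1$ and some $p\in P$. We then call $s=\sum_{k\ge0}t^kp$ a *string* for $h$ in the direction of $t$. Since $h$ is localized, telescoping gives
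$$\omega(l,s)=h(l)\qquad(l\in L).\tag{1}$$
The *topological spin* is given by the T-junction formula [2, 5, 11]
$$\theta[h]=\omega(s_1,s_2)+\omega(s_2,s_3)+\omega(s_3,s_1),\tag{2}$$
where $s_1,s_2,s_3$ are strings for $h$ in three distinct directions, in counterclockwise order.

**The boundary.** Take any half-plane $\{\lambda:v\cdot\lambda\ge0\}$ with $0\ne v\in\mathbb Z^2$. Choose a positively oriented basis $x,y$ of the translations in which it becomes $\{x^iy^j:j\ge0\}$. We call $j$ the *row* of the site $x^iy^j$. Let $\pi$ be restriction to the half-plane, extended by zero, and put
$$P_+=\pi P,\qquad L_+=L\cap P_+,\qquad A=L_+^\perp\cap P_+,\qquad B=A/L_+ .$$
The form $\omega$ descends to the $\mathbb Z_n[x^{\pm1}]$-module $B$, which is called $P_\partial$ in [1]. The group of boundary charges is
$$E=B^*/\{\omega(\cdot,a):a\in B\}.$$

A *right series* is an element of $B\otimes_{\mathbb Z_n[x^{\pm1}]}\mathbb Z_n((x))$. It can be written as $\sum_{k\ge k_0}x^ku_k$, with the $u_k$ in a finite subset of $B$. *Left series* are defined in the same way with $x^{-1}$. Expanding $\omega$ on a right and a left series gives only finitely many nonzero terms. Define
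$$q[\alpha]=\omega(\alpha_\to,\alpha_\leftarrow),\tag{3}$$
where $\alpha_\to$ is a right series and $\alpha_\leftarrow$ a left series satisfying
$$\omega(u,\alpha_\to)=\alpha(u)=\omega(u,\alpha_\leftarrow)\qquad(u\in B).\tag{4}$$
Reversing the orientation of the plane negates both $q$ and $\theta$.

We have $\pi L\subset A$, since $\omega(l',\pi l)=\omega(l',l)=0$ for $l'\in L_+$ and $l\in L$. Regarding functionals on $B$ as functionals on $A$, define the *boundary-to-bulk map*
$$V:E\to Q,\qquad V[\alpha]=[\alpha\circ\pi|_L].$$

A *boundary condition* is a Lagrangian subgroup $M\subset B$. Equivalently, it is a Lagrangian subgroup of $P_+$ containing $L_+$. A subgroup of $B$ is *periodic* if it is $x^\ell$-invariant for some $\ell\ge1$. For any subgroup $M\subset B$, put
$$T_M=\{[\alpha]:\alpha\in B^*,\ \alpha|_M=0\}\subset E.$$

**Theorem (Ruba–Yang [1, 2]).** *For every $n$, every stabilizer state $L$ and every half-plane as above:*

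- *(a) $Q$ and $E$ are finite, and $\theta$, $q$ and $V$ are well defined.*
- *(b) $V$ is an isomorphism of $\mathbb Z_n[x^{\pm1}]$-modules, and $q=\theta\circ V$.*
- *(c) $\theta$ is a nondegenerate quadratic form.*
- *(d) For every periodic boundary condition $M$, the subgroup $V(T_M)$ is Lagrangian in $(Q,\theta)$.*
- *(e) If $\ell\geq1$ and $x^\ell$ acts trivially on $Q$, there is an $x^\ell$-invariant boundary condition. In particular, $(Q,\theta)$ has a Lagrangian subgroup.*

## 2. Earlier proofs, and what is new

Bombín [6] analysed two-dimensional qubit codes, and Haah [5] classified the codes for prime $n$. For composite $n$, Ellison et al. [7] realized every abelian anyon theory that has a Lagrangian subgroup, and conjectured the converse. Boundary operators and their relation to bulk anyons were studied in [4, 8]. The conjecture was proved in [1], building on [2].

Later work has generalized parts of the theorem by homological methods. Ruba and Yang [3] prove nondegeneracy of braiding in every dimension when the charge modules have finite length, using a flat resolution built from a fan. Shirley et al. [9] treat mobility and remote detectability using complexes with duality. Yang and Yu [10] apply algebraic $L$-theory to prime qudits. As far as I know, [1, 2] remains the only proof of the whole theorem for all $n$.

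The new contribution here is the proof. It differs from the earlier one as follows.

| Step | Earlier argument | Argument here |
|---|---|---|
| $Q$ is finite | Dimension bounds for Ext modules over Gorenstein rings [2] | Counting in an interval (Lemmas 1, 4) |
| Nondegeneracy, and (d) | Flatness and self-injectivity of Laurent series rings, vanishing of Ext, and biduality [1] | One use of finite duality (Lemma 2) |
| A Lagrangian exists | A Witt group of non-unimodular forms, reduction to prime $n$, and then [4, Cor. IV.22] | A direct construction for all $n$ (Lemma 3) |
| $q=\theta\circ V$ | Left as bookkeeping in [1] | A short computation (Lemma 7) |

The definitions, including the two series and the subgroups $T_M$, come from [1, 2]. So do two ideas: proving that $V$ is onto with a half-infinite string, and deducing that $V$ is injective from nondegeneracy. Lemma 3 is related in spirit to Freedman and Hastings's splitting of one-dimensional algebras into commuting blocks [12], and to the use of half-line submodules in $L$-theory [13].

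No result of these papers is used below. We need only two textbook facts.

- **Hilbert's basis theorem.** Over a finitely generated commutative ring, a submodule of a finitely generated module is finitely generated.
- **Finite duality.** A finite $\mathbb Z_n$-module $G$ has exactly $|G|$ functionals, and they separate its points.

## 3. One dimension

In this section modules are over $\mathbb Z_n[x^{\pm1}]$. A bilinear pairing $\omega:G\times H\to\mathbb Z_n$ is *local* if, for all $u\in G$ and $v\in H$, we have $\omega(xu,xv)=\omega(u,v)$, and $\omega(x^ku,v)=0$ for all but finitely many $k$.

**Lemma 1.** *Let $\omega:G\times H\to\mathbb Z_n$ be a local pairing of finitely generated modules. Suppose that no nonzero element of $G$ is orthogonal to $H$. Then the map $H\to G^*$, $v\mapsto\omega(\cdot,v)$, has finite cokernel.*

*Proof.* Fix $\nu$ module generators of $G$ and finitely many of $H$. If $g$ is one of them, call $x^kg$ a generator *at position $k$*. Choose $r$ such that generators of $G$ and $H$ are orthogonal whenever their positions differ by more than $r$.

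Let $G_N$ and $H_N$ be the finite groups spanned by the generators at positions in $[-N,N]$. Let $\Phi_N\subset G^*$ consist of the functionals that kill the generators at all other positions. Such a functional is determined by its restriction to $G_N$. Hence, for $N\ge2r$,
$$|\Phi_N|\le|G_N|\le n^{4r\nu}\,|G_{N-2r}|.$$

The image $J_N$ of $H_{N-r}$ in $G^*$ lies in $\Phi_N$. An element of $G_{N-2r}$ that is orthogonal to $H_{N-r}$ is orthogonal to all of $H$, so it is zero. Thus $G_{N-2r}$ embeds in the dual of $J_N$, and $|J_N|\ge|G_{N-2r}|$.

Therefore the image of $\Phi_N$ in the cokernel has at most $|\Phi_N|/|J_N|\le n^{4r\nu}$ elements. As $N$ grows, these images increase to the whole cokernel. ∎

For the rest of this section, let $B$ be any *quasi-symplectic module*: a finitely generated module with a local alternating form $\omega$ such that $B^\perp=0$. We identify $a\in B$ with the functional $\omega(\cdot,a)$, so that $B\subset B^*$. By Lemma 1, $E=B^*/B$ is finite. Hence some $t=x^\ell$ with $\ell\ge1$ acts trivially on $E$. Call any such $t$ a *period*.

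**The form $q$.** Let $t$ be a period and let $\alpha\in B^*$. Then $a=(1-t)\alpha$ lies in $B$. By telescoping, the series
$$\alpha_\to=\sum_{k\ge0}t^ka,\qquad \alpha_\leftarrow=-\sum_{k<0}t^ka\tag{5}$$
satisfy (4).

The value (3) does not depend on the choice of series. Indeed, expanding either series term by term and using (4) shows that it does not depend on the other. Adding $u\in B$ to $\alpha$ and to both series changes (3) by $\alpha(u)-\alpha(u)+\omega(u,u)=0$. So $q$ is a well-defined quadratic form on $E$. By (4) and (5), its bilinear form is
$$b(\alpha,\beta)=\omega(\alpha_\to,\beta_\leftarrow)+\omega(\beta_\to,\alpha_\leftarrow)=\sum_{k\in\mathbb Z}\beta(t^ka).\tag{6}$$

**Large subgroups.** Call a subgroup $W\subset B$ *large* if, for each $u\in B$, it contains $x^ku$ for all but finitely many $k$. Then $B/W$ is finite, and every functional that kills $W$ is localized. Finite duality gives:

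> (∗) If $W$ is large, and $w\in B$ is killed by every $\beta\in B^*$ that kills $W$, then $w\in W$.

**Lemma 2.** *For every periodic subgroup $M\subset B$ we have $T_M^\perp\subset T_{M^\perp}$. Consequently $q$ is nondegenerate, and $T_M$ is Lagrangian whenever $M$ is periodic and Lagrangian.*

*Proof.* Choose a period $t$ that preserves $M$, and hence $M^\perp$. By Hilbert's theorem, $M^\perp$ has a finite generating set $Y$ over $\mathbb Z_n[t^{\pm1}]$. Put
$$Y_+=\bigcup_{k\ge0}t^kY,\qquad Y_-=\bigcup_{k<0}t^kY,\qquad C=Y_+^\perp,\qquad D=Y_-^\perp .$$
By locality, each $u\in B$ satisfies $x^{-k}u\in C$ and $x^ku\in D$ for all large $k$. So $M+C+D$ is large.

Let $[\alpha]\in T_M^\perp$ and $a=(1-t)\alpha$. Take $N$ so large that

- $t^ka\in C$ for $k<-N$, and $t^ka\in D$ for $k\ge N$;
- $t^{-N}\alpha$ kills $Y_+$, and $t^N\alpha$ kills $Y_-$.

Put
$$w=\sum_{-N\le k<N}t^ka=t^{-N}\alpha-t^N\alpha .$$
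If $\beta\in B^*$ kills $M+C+D$, then $[\beta]\in T_M$, and (6) gives $\beta(w)=b(\alpha,\beta)=0$. By (∗), $w=\mu+c+d$ with $\mu\in M$, $c\in C$ and $d\in D$. Thus
$$t^{-N}\alpha-c=t^N\alpha+\mu+d .$$
The left side kills $Y_+$ and the right side kills $Y_-$. So this representative of $[\alpha]$ kills $M^\perp$, which proves the inclusion.

Taking $M=0$ gives $E^\perp\subset T_B=0$, so $q$ is nondegenerate.

Now let $M=M^\perp$. If $\alpha$ kills $M$, then so does $a=(1-t)\alpha$, and hence $a\in M$. All terms of (5) then lie in $M$, so $q[\alpha]=0$. Thus $q$ vanishes on the subgroup $T_M$, and $T_M\subset T_M^\perp\subset T_M$. ∎

**Lemma 3.** *For every period $t$, the module $B$ has a $t$-invariant Lagrangian subgroup.*

*Proof.* Fix finitely many module generators $g$ of $B$. Let $D_0$ be the span of their translates $x^kg$ with $k\ge0$, and put
$$C=D_0^\perp,\qquad D=C^\perp,\qquad F=D\cap tC .$$
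Then $D\supset D_0$ and $D^\perp=C$. From $tD_0\subset D_0$ we get $C\subset tC$ and $tD\subset D$. Each $u\in B$ satisfies $x^{-k}u\in C$ and $x^ku\in D$ for all large $k$. Hence $C+D$ and $C+tD$ are large. The group $F=(C+tD)^\perp$ embeds in the dual of $B/(C+tD)$, so it is finite.

Choose a maximal isotropic subgroup $I\subset F$. Since $\omega$ is alternating, maximality gives $F\cap I^\perp=I$. Define
$$M=\sum_{k\in\mathbb Z}t^kI .$$
For $k\ge1$, the group $t^kF\subset tD$ is orthogonal to $F\subset tC$. So $M$ is isotropic. It remains to prove $M^\perp\subset M$.

*Step 1: $M^\perp\subset C+D$.* Let $\alpha\in B^*$ kill $C+D$. Then $t\alpha$ kills $tC+tD$. So both $\alpha$ and $t\alpha$ kill each of $C$, $tD$ and $F$. Their difference $a=(1-t)\alpha\in B$ therefore lies in
$$(C+tD)^\perp\cap F^\perp=F\cap F^\perp\subset I .$$
For $w\in M^\perp$, equations (4) and (5) now give $\alpha(w)=\sum_{k\ge0}\omega(w,t^ka)=0$. By (∗), $w\in C+D$.

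*Step 2: $M^\perp\subset M$.* Let $w\in M^\perp$. After translating by a power of $t$, we may assume that $w\in D\cap t^NC$ for some $N\ge1$. We induct on $N$. If $N=1$, then $w\in F\cap I^\perp=I$.

Let $N>1$. Step 1, applied to $t^{-1}w$, gives $w=c+d$ with $c\in tC$ and $d\in tD$. Since $c=w-d\in D$, we have $c\in F$. Both $w$ and $d$ are orthogonal to $I$, so $c\in F\cap I^\perp=I$. Hence
$$d=w-c\in M^\perp\cap tD\cap t^NC .$$
The induction hypothesis applies to $t^{-1}d$. So $d\in M$, and $w\in M$. ∎

## 4. Two dimensions

By Hilbert's theorem, $L$ has a finite set of $R$-generators. Call their translates *checks*. Choose $r\ge1$ such that every check is supported in $r$ consecutive rows. Since $L=L^\perp$, an element of $P$ that is orthogonal to all checks lies in $L$. For a set $S$ of sites, let $P_S$ denote the elements of $P$ supported in $S$.

**Lemma 4.** *$Q$ is finite.*

*Proof.* Let $h\in L^*$. By Hilbert's theorem, $L_+\subset P_+$ is finitely generated over $\mathbb Z_n[x^{\pm1},y]$. Since $h$ is localized, it kills $y^NL_+$ for large $N$. That is, it kills every element of $L$ supported in rows $\ge N$. By symmetry, for large $N$ it also kills every element of $L$ supported in rows $\le-N$. Fix such an $N\ge r$, and let $S$ be the strip of rows strictly between $-N$ and $N$.

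Suppose $l\in L$ vanishes on $S$. No check meets both the part of $l$ above $S$ and the part below. So each part is orthogonal to all checks and lies in $L$. Hence $h(l)=0$.

Thus $h$ descends to a localized functional on $G=\{l|_S:l\in L\}\subset P_S$. Both $P_S$ and $G$ are finitely generated over $\mathbb Z_n[x^{\pm1}]$. By Lemma 1, the cokernel of $P_S\to G^*$ is finite, so some $x^\ell$ with $\ell\ge1$ acts trivially on it. Therefore $(1-x^\ell)h=\omega(\cdot,p)|_L$ for some $p\in P_S$, and $x^\ell$ fixes $[h]$. Exchanging rows and columns, a positive power of $y$ also fixes $[h]$. So every element of $Q$ has a finite orbit under translations.

If $g_1,\dots,g_\nu$ generate $L$, then $h\mapsto\big(\sum_th(tg_i)\,t\big)_i$ embeds $L^*$ in $R^\nu$ as a submodule. So $Q$ is finitely generated over $R$. It is therefore spanned over $\mathbb Z_n$ by finitely many finite orbits, and is finite. ∎

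**Lemma 5.** *Formula (2) defines a function on $Q$, independent of all choices.*

*Proof.* By Lemma 4, every $h\in L^*$ has strings in all rational directions.

Suppose we replace $s_1=\sum_kt^kp$ by another string $s_1'=\sum_kt'^kp'$ for $h$. Assume that the directions of $t$ and $t'$ bound a closed sector of angle less than $180^\circ$, possibly zero, that contains neither of the directions of $s_2,s_3$. The element $l=(1-t')p-(1-t)p'$ is orthogonal to $L$, so $l\in L$. Moreover,
$$s_1-s_1'=\sum_{j,k\ge0}t^jt'^k\,l .$$
Only finitely many terms meet $s_2$ or $s_3$, and by (1) each term is orthogonal to $s_2-s_3$. So $\omega(s_1-s_1',s_2-s_3)=0$, and (2) is unchanged.

Formula (2) is cyclically symmetric, so the same holds for $s_2$ and $s_3$. Any two counterclockwise triples of rational directions are connected by turning one direction at a time, in small steps, without meeting the other two. Hence (2) depends only on $h$.

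Finally, if we add $\omega(\cdot,u)|_L$ to $h$, with $u\in P$, we may add $(1-t)u$ to $p$. This adds $u$ to each string, and changes (2) by $\sum_i\big(\omega(u,s_i)+\omega(s_i,u)\big)=0$. ∎

**Lemma 6.** *The boundary module $B=A/L_+$ is quasi-symplectic, and $V$ is a well-defined homomorphism of $\mathbb Z_n[x^{\pm1}]$-modules.*

*Proof.* The form on $B$ is local and alternating, since it comes from $P$. If $a\in A$ is orthogonal to $A$, then $\omega(l,a)=\omega(\pi l,a)=0$ for all $l\in L$. So $a\in L\cap P_+=L_+$, and $B^\perp=0$.

Let $S$ consist of rows $0,\dots,r-1$, and suppose $a\in A$ vanishes on $S$. Each check either lies in $L_+$, or meets a negative row and so misses $a$. In both cases it is orthogonal to $a$. Hence $a\in L_+$. It follows that $B$ is a quotient of $\{a|_S:a\in A\}\subset P_S$, so $B$ is finitely generated.

Let $\alpha\in B^*$ and $l\in L$. For large $|j|$, the element $\pi(y^jl)$ is zero or lies in $L_+$, so $\alpha$ kills all its $x$-translates. For each of the remaining $j$, we have $\alpha(x^i\pi(y^jl))=0$ for all but finitely many $i$. So $\alpha\circ\pi|_L\in L^*$.

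If $\alpha=\omega(\cdot,a)$ with $a\in A$, then $\alpha\circ\pi|_L=\omega(\cdot,a)|_L$, which is zero in $Q$. Finally, $\pi$ commutes with $x$. ∎

**Lemma 7.** *$V$ is surjective, and $\theta\circ V=q$.*

*Proof.* Let $h\in L^*$, and choose upward and downward strings $s_\uparrow,s_\downarrow$ for $h$. The function $w=s_\uparrow-s_\downarrow$ is supported in a vertical strip, and by (1) it is orthogonal to $L$. So $\alpha=\omega(\cdot,w)$ is a localized functional on $B$. The function $p=\pi w-s_\uparrow$ has finite support, and
$$\alpha(\pi l)=\omega(l,\pi w)=h(l)+\omega(l,p)\qquad(l\in L).$$
Thus $V[\alpha]=[h]$.

Now let $\alpha\in B^*$ be arbitrary, and put $h=\alpha\circ\pi|_L$. Take a period $t$, and lift $(1-t)\alpha\in B$ to $a\in A$. Then
$$(1-t)h=\omega(\cdot,a)|_L,\qquad(1-t^{-1})h=\omega(\cdot,-t^{-1}a)|_L .$$
So the series (5) lift to a rightward and a leftward string for $h$, both supported in the half-plane:
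$$s_\to=\sum_{k\ge0}t^ka,\qquad s_\leftarrow=-\sum_{k<0}t^ka .$$
By (3), $q[\alpha]=\omega(s_\to,s_\leftarrow)$.

Let $s_\downarrow$ be a downward string for $h$. The function $\pi s_\downarrow$ has finite support. It lies in $A$, because $\omega(l,\pi s_\downarrow)=h(l)=0$ for $l\in L_+$. By (4),
$$\omega(s_\downarrow,s_\to)=\alpha(\pi s_\downarrow)=\omega(s_\downarrow,s_\leftarrow).$$
The order right, left, down is counterclockwise. Therefore
$$\theta[h]=\omega(s_\to,s_\leftarrow)-\omega(s_\downarrow,s_\leftarrow)+\omega(s_\downarrow,s_\to)=q[\alpha].\qquad∎$$

**Proof of the Theorem.** By Lemma 6, Section 3 applies to $B$. So $E$ is finite and $q$ is well defined. Together with Lemmas 4–6, this proves (a).

By Lemma 7, $V$ is onto and $q=\theta\circ V$. If $Ve=0$, then $q(e)=0$ and $q(e+e')=q(e')$ for all $e'\in E$. So $e\in E^\perp$, and Lemma 2 gives $e=0$. This proves (b).

Parts (c) and (d) are Lemma 2, transported by $V$.

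If $x^\ell$ acts trivially on $Q$, then by (b) it is a period, and Lemma 3 supplies an $x^\ell$-invariant boundary condition. Such an $\ell$ exists because $Q$ is finite. Part (d) then gives a Lagrangian subgroup of $Q$. This proves (e). ∎

## 5. An example and a supplement

This section is not needed for the Theorem.

**Example.** Let $n=2$, and let $B$ have basis $e_i=x^ie_0$, with $\omega(e_i,e_j)=1$ exactly when $|i-j|=1$. In the dual basis $\delta_i$ of $B^*$ we have $e_i=\delta_{i-1}+\delta_{i+1}$. So $E\cong\mathbb Z_2^2$, and $t=x^2$ is a period. Formula (5) gives $q[\delta_0]=q[\delta_1]=0$ and $q[\delta_0+\delta_1]=1$, which is the toric code form. The construction of Lemma 3 gives
$$C=\langle e_i:i\le-2\rangle,\qquad D=\langle e_i:i\ge0\rangle,\qquad F=I=\langle e_0\rangle .$$
Hence $M=\langle e_{2k}:k\in\mathbb Z\rangle$ and $T_M=\{0,[\delta_1]\}$.

Ruba and Yang also determine exactly which translations a boundary condition can preserve. We recover their criterion using their enlargement of $B$, with Lemma 3 in place of [4, Lemma IV.18].

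**Proposition** ([1]). *For a quasi-symplectic module $B$, the following are equivalent.*

1. *$E$ has an $x$-invariant Lagrangian subgroup.*
2. *$B$ embeds isometrically, as a submodule of finite index, in a quasi-symplectic module $B'$ with $B'^*=B'$.*
3. *$B$ has an $x$-invariant Lagrangian subgroup.*

*Proof.* *3 ⇒ 1.* By Lemma 2, $T_M$ is such a subgroup.

*1 ⇒ 2.* Let $T$ be the given subgroup, and let $B'\subset B^*$ be its preimage. Put $\omega'(\alpha,\beta)=\omega(\alpha_\to,\beta_\leftarrow)$ on $B'$. This form is $x$-invariant and extends $\omega$. It is alternating because $q|_T=0$, and nondegenerate by (4). By locality of $\omega$, we have $\omega'(x^k\alpha,\beta)=0$ for $k\gg0$. Antisymmetry gives the same for $k\ll0$. So $B'$ is quasi-symplectic.

Let $\phi\in B'^*$ and $\gamma=\phi|_B$. For $\alpha\in B'$ and $a=(1-t)\alpha$, with $t$ a period, telescoping gives
$$b(\alpha,\gamma)=\sum_{k\in\mathbb Z}\phi(t^ka)=0,\qquad\omega(\alpha_\to,\gamma_\leftarrow)=\sum_{k\ge0}\phi(t^ka)=\phi(\alpha).$$
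The first identity says $[\gamma]\in T^\perp=T$, so $\gamma\in B'$. The second says $\phi=\omega'(\cdot,\gamma)$.

*2 ⇒ 3.* Since $x$ is a period for $B'$, Lemma 3 gives an $x$-invariant Lagrangian $M'\subset B'$. The subgroup $M=M'\cap B$ is $x$-invariant and isotropic. Choose $t=x^\ell$, $\ell\ge1$, acting trivially on $B'/B$, so that $(1-t)M'\subset M$.

Suppose $w\in B$ is orthogonal to $M$, and let $\mu\in M'$. Then the pairing of $w$ with $t^k\mu$ is independent of $k$, so it vanishes by locality. Hence $w\in M'\cap B=M$. ∎

Regarding $B$ as a module over $\mathbb Z_n[x^{\pm\ell}]$ does not change $E$ or $q$. So a stabilizer state has an $x^\ell$-invariant boundary condition if and only if $(Q,\theta)$ has an $x^\ell$-invariant Lagrangian subgroup.
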